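\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\soc}{soc}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}

\title[$\tau$-tilting finiteness of biserial algebras: a short proof]
{$\tau$-tilting finiteness of minimal representation-infinite biserial algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Mousavand showed that a minimal representation-infinite special biserial algebra is $\tau$-tilting infinite exactly when it is gentle, or equivalently a cycle or barbell algebra. He extended this to biserial algebras over algebraically closed fields. We give a short proof of both results. It uses no classification of minimal representation-infinite algebras and no description of the morphisms between string or band modules. The main point is that a special biserial algebra which is not gentle has a left ideal dual to a right ideal, both with simple socle. Such a pair forces all bricks but one to live on two proper quotients. The same argument determines the minimal $\tau$-tilting infinite special biserial algebras over any field.

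\tableofcontents

\section{Introduction}

In this note $k$ is a field, and an algebra is a quotient $\Lambda=kQ/I$ of the path algebra of a finite quiver by an admissible ideal. Modules are finite dimensional left modules, counted up to isomorphism. The field is arbitrary unless we say otherwise.

We first describe the problem, the earlier work and our method. We then state the results and fix notation.

\subsection{General problem and methodology}

By \cite{DIJ}, an algebra is $\tau$-tilting finite precisely when it has finitely many \emph{bricks}, that is, modules whose endomorphism ring is a division ring. This property holds for representation-finite algebras and passes to quotients. The first algebras for which it is in doubt are therefore the \emph{minimal representation-infinite} ones: those of infinite type whose proper quotients all have finite type. \emph{Minimal $\tau$-tilting infinite} algebras are defined in the same way.

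Mousavand \cite{Mo1} settled the question for minimal representation-infinite (special) biserial algebras. His proof starts from Ringel's classification \cite{Ri}, which leads to four classes of bound quivers, and studies their bricks class by class, chiefly through graph maps. The biserial case also uses Bongartz's classification \cite{Bo2} of the non-distributive minimal representation-infinite algebras.

Three other works are close to this one. Plamondon \cite{P} proved independently that representation-infinite gentle algebras are $\tau$-tilting infinite. Over an algebraically closed field, Schroll, Treffinger and Valdivieso \cite{STV} used graph maps to show that a special biserial algebra is $\tau$-tilting infinite if and only if some band module is a brick. Over the same fields, Mousavand and Paquette \cite{MP2} classified all minimal $\tau$-tilting infinite biserial algebras.

We prove that the algebra is gentle before describing its quiver. Suppose a module $X$ is both a submodule of a projective and a quotient of an injective, and has simple socle and simple top. If two particular elements of $\Lambda$ act nontrivially on a module $M$, then there are maps $M\twoheadrightarrow X\hookrightarrow M$, so $M$ is not a brick unless $M\simeq X$. Every failure of gentleness supplies such an $X$. This replaces both the classification and the separate treatment of its classes. For gentle algebras, a longest self-avoiding string then exhibits the quiver, and two $2\times2$ matrices give the bricks.

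The first step has precedents. Minimal $\tau$-tilting infinite algebras are known to have no nodes \cite{Mo2} and no projective-injective modules \cite{MP1}. For wind wheel algebras, the endomorphisms obtained above are those along the bars in \cite{Ri,Mo1}. In another context, Artenstein, Gonz\'alez and Mata \cite[Theorems 15 and 16]{AGM} showed that a non-gentle string algebra has a nonzero nearly Frobenius coproduct, which amounts to a nonzero map from an injective module to a projective one. What we add is the use of such maps to control bricks. The sources of the other steps are given where they occur.

\subsection{Main results}

A \emph{cycle algebra} is the path algebra of an acyclic quiver of type $\widetilde{\mathbb A}_n$, with $n\geq1$. A \emph{generalized barbell algebra} is a finite dimensional algebra $kQ/\langle\beta\alpha,\delta\gamma\rangle$, where $Q$ has the following shape.
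\begin{center}
\begin{tikzpicture}
\node (x) at (0,0) {$x$};
\node (y) at (3,0) {$y$};
\draw[->] (-0.9,0.7) -- node[above right] {$\alpha$} (x);
\draw[->] (x) -- node[below right] {$\beta$} (-0.9,-0.7);
\draw[dashed] (-0.9,0.7) arc (90:270:0.7);
\node at (-1,0) {$C_L$};
\draw[dashed] (x) -- node[above] {$\bb$} (y);
\draw[->] (y) -- node[above left] {$\delta$} (3.9,0.7);
\draw[->] (3.9,-0.7) -- node[below left] {$\gamma$} (y);
\draw[dashed] (3.9,0.7) arc (90:-90:0.7);
\node at (4,0) {$C_R$};
\end{tikzpicture}
\end{center}
The dashed parts are lines of any length and orientation. Either cycle may be a loop, in which case $\alpha=\beta$ or $\gamma=\delta$. The \emph{bar} $\bb$ may have length zero, in which case $x=y$. If its length is positive, the algebra is a \emph{barbell algebra}. The bar is \emph{serial} if it is a directed path, possibly trivial.

\begin{theorem}[Mousavand]\label{main}
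Let $\Lambda$ be minimal representation-infinite. Assume that $\Lambda$ is special biserial, or that $\Lambda$ is biserial and $k$ is algebraically closed. Then $\Lambda$ is a string algebra, and the following are equivalent:
\begin{enumerate}
\item $\Lambda$ is $\tau$-tilting infinite;
\item $\Lambda$ is minimal $\tau$-tilting infinite;
\item $\Lambda$ is gentle;
\item $\Lambda$ is a cycle algebra, or a barbell algebra with non-serial bar.
\end{enumerate}
\end{theorem}

This is the content of Theorems 1.3, 1.4 and 1.8 in the arXiv version of \cite{Mo1}, apart from the list of names which that paper takes from Ringel. By \cite[Theorem 1.2]{Ri}, the minimal representation-infinite special biserial algebras outside (4) are the wind wheel algebras and those with a node, called nody in \cite{Mo1}. In these terms, Theorem \ref{main} says that the $\tau$-tilting finite ones are exactly the wind wheel and nody algebras. We do not reprove Ringel's list, and none of our proofs uses it.

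The same lemmas give a second theorem. Over algebraically closed fields it follows from \cite{Mo1,MP2}.

\begin{theorem}\label{second}
Over any field, the minimal $\tau$-tilting infinite special biserial algebras are the cycle algebras and the generalized barbell algebras.
\end{theorem}

\subsection{Notations and conventions}

We write $J$ for the radical of $\Lambda$, $D$ for the $k$-dual, and $e_x$ for the trivial path at $x$. An arrow $\alpha$ runs from $s(\alpha)$ to $e(\alpha)$. Paths are composed from right to left, so $\alpha$ is the first arrow of $\beta\alpha$. A path is \emph{nonzero} if it is not in $I$. If $p=p''p'$, then $p'$ is an \emph{initial part} and $p''$ a \emph{terminal part} of $p$.

\section{Preliminaries and Background}

This section contains the definitions and the three general theorems which our proofs quote.

\subsection{String algebras}

An algebra is \emph{biserial} if the radical of each indecomposable projective module, left or right, is a sum of two uniserial submodules with simple or zero intersection. It is \emph{special biserial} if it has a presentation $kQ/I$ such that:
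\begin{itemize}
\item[(B1)] no vertex is the start of three arrows or the end of three arrows;
\item[(B2)] each arrow is the first arrow of at most one nonzero path of length two, and the last arrow of at most one.
\end{itemize}
It is a \emph{string algebra} if moreover $I$ is generated by paths. It is \emph{gentle} if these paths can be taken of length two and:
\begin{itemize}
\item[(G)] each arrow is the first arrow of at most one path of length two in $I$, and the last arrow of at most one.
\end{itemize}

A \emph{string} is a walk in $Q$, along arrows and their formal inverses, which never backtracks and contains no path in $I$ or inverse of such a path. A \emph{band} is a closed walk of positive length, not a proper power, all of whose powers are strings.

\begin{theorem}[\cite{BR}]\label{band}
A string algebra is representation-infinite if and only if it has a band.
\end{theorem}

\subsection{\texorpdfstring{$\tau$}{tau}-Tilting theory}

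We need only the following criterion, which we use without further mention.

\begin{theorem}[{\cite[Theorem 1.4]{DIJ}}]
An algebra is $\tau$-tilting finite if and only if it has finitely many bricks.
\end{theorem}

\subsection{Representation-finite algebras}

The last fact is needed only in Section \ref{sec:biserial}. It combines \cite[Theorem 2.1]{J} and \cite[Satz 1.1]{K}; see also \cite[Section 2.2]{Bo1}.

\begin{theorem}[Jans, Kupisch]\label{JK}
Let $A$ be a representation-finite algebra over an algebraically closed field. For all vertices $x$ and $y$, the space $e_yAe_x$ is uniserial as a left $e_yAe_y$-module or as a right $e_xAe_x$-module.
\end{theorem}

\section{Reduction to Gentle Algebras}

We begin with the observation on which the proof rests. It holds for every algebra.

\begin{lemma}\label{dual}
Let $X$ be a left ideal of $\Lambda$ with simple socle $ka$, and $Y$ a right ideal with simple socle $kb$. Suppose that $X\simeq DY$. Then every brick other than $X$ is annihilated by $a$ or by $b$. In particular, $\Lambda$ is not minimal $\tau$-tilting infinite.
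\end{lemma}

\begin{proof}
Let $M$ be a brick with $aM\neq0$ and $bM\neq0$. Choose $m\in M$ with $am\neq0$. The map $X\to M$, $z\mapsto zm$, is nonzero on the socle, so it is injective. Since $(DM)b\neq0$, the same argument embeds $Y$ in $DM$, and so $M$ maps onto $DY\simeq X$. The composite $M\twoheadrightarrow X\hookrightarrow M$ is nonzero, hence invertible. Thus $M\simeq X$.

If $\Lambda$ has infinitely many bricks, it follows that one of the proper quotients $\Lambda/\langle a\rangle$ and $\Lambda/\langle b\rangle$ does too.
\end{proof}

For the rest of this section, fix any presentation $\Lambda=kQ/I$ satisfying (B1) and (B2). The next lemma is classical (compare \cite{SW}), and we include a proof.

\begin{lemma}\label{monomial}
If $I$ is not generated by paths, then some nonzero path annihilates all indecomposable modules but one. Hence $\Lambda$ is a string algebra if it is minimal representation-infinite or minimal $\tau$-tilting infinite.
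\end{lemma}

\begin{proof}
By (B2), of two nonzero paths with the same last arrow, one is a terminal part of the other. Such paths are linearly independent, since a relation among them would read $r(1-z)=0$, with $r$ its shortest path and $z\in J$. Therefore, \emph{an arrow which annihilates a linear combination of distinct paths from the left annihilates each of its terms}. The dual statements hold for first arrows and right multiplication.

By hypothesis there is a linear relation among nonzero paths from some $x$ to some $y$. By the above, each path occurring in it is annihilated by $J$ on both sides. These paths thus have distinct first arrows and distinct last arrows. By (B1) there are exactly two of them, $p$ and $q$, and $kp=kq$.

Every nonzero path starting at $x$ is an initial part of $p$ or $q$, so the statement in italics gives $\soc(\Lambda e_x)=kp$. Dually, $\soc(e_y\Lambda)=kp$. Taking injective hulls, we get embeddings $\Lambda e_x\hookrightarrow D(e_y\Lambda)$ and $e_y\Lambda\hookrightarrow D(\Lambda e_x)$. By dimension they are isomorphisms, so $\Lambda e_x$ is injective. If $M$ is indecomposable and $pM\neq0$, then $\Lambda e_x$ embeds in $M$ as in Lemma \ref{dual}, and hence $M\simeq\Lambda e_x$.
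\end{proof}

\begin{proposition}\label{gentle}
If $\Lambda$ is minimal $\tau$-tilting infinite, then $(Q,I)$ is gentle.
\end{proposition}

\begin{proof}
By Lemma \ref{monomial}, $I$ is generated by paths. Suppose that $(Q,I)$ is not gentle. We claim that there are arrows $\alpha,\beta$ and a path $p$, possibly trivial, such that
\begin{equation}\label{star}
p\alpha\neq0,\qquad Jp\alpha=0,\qquad \beta p\neq0,\qquad \beta pJ=0.
\end{equation}

If $I$ is not generated in length two, take a path $\beta p\alpha\in I$ with $p$ nontrivial and with no proper subpath in $I$. By (B2), only $\beta$ can follow $p$ in a nonzero path, and only $\alpha$ can precede it. This gives \eqref{star}.

Otherwise (G) fails. As \eqref{star} is self-dual, we may assume that $\beta\alpha=\beta'\alpha=0$ for two arrows $\beta\neq\beta'$ starting at $x=e(\alpha)$. Then $J\alpha=0$. At most one other arrow ends at $x$, and it has nonzero product with at most one of $\beta$ and $\beta'$. So we may assume that $\beta J=0$, and \eqref{star} holds with $p=e_x$.

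By \eqref{star} and (B2), the left ideal $\Lambda\alpha$ has basis $\{p'\alpha\}$ and the right ideal $\beta\Lambda$ has basis $\{\beta p''\}$, both indexed by the factorizations $p=p''p'$. Both ideals are uniserial. Declaring these bases dual gives $\Lambda\alpha\simeq D(\beta\Lambda)$: on either module, an arrow $\theta$ sends the basis vector indexed by $p'$ to the one indexed by $\theta p'$ if this is an initial part of $p$, and to zero otherwise. This contradicts Lemma \ref{dual}.
\end{proof}

\section{Bound Quivers and Bricks of Gentle Algebras}

The two lemmas of this section are due to Plamondon \cite{P} and Mousavand \cite{Mo1}; we give shorter proofs. The two sides of a vertex used below are a form of the sign functions of \cite{BR}, and the resulting shapes are familiar as the circuits of a signed graph \cite{Z}.

\begin{lemma}\label{shape}
From a representation-infinite gentle algebra one can obtain a cycle algebra or a generalized barbell algebra by deleting vertices and arrows.
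\end{lemma}

\begin{proof}
By Theorem \ref{band} there is a band. Delete all vertices and arrows which are not on it. The algebra remains gentle.

Each arrow has two ends, a head and a tail. At a given vertex, pair the head of $\alpha$ with the tail of $\beta$ when $\beta\alpha\in I$. By (G) these pairs are disjoint. Call each pair, and each unpaired end, a \emph{side} of the vertex. By (B2), if there are two heads then every tail is paired, and dually. So a vertex has at most two sides. A walk is a string exactly when it always leaves a vertex on the side opposite to the one on which it arrived. Since the band passes through every vertex, each has two sides.

Let $u$ be a longest string without repeated vertices, and let $x_0,\dots,x_n$ be its vertices in order. Name their sides left and right, so that $u$ joins the right side of $x_{h-1}$ to the left side of $x_h$ for each $h$. Choose an arrow $\rho$ with an end on the left of $x_0$, and an arrow $\sigma$ with an end on the right of $x_n$. Neither occurs in $u$. By maximality, the other end of $\rho$ is at some $x_i$, and the other end of $\sigma$ is at some $x_j$.

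A cycle which uses both sides of each of its vertices carries no relation. It is not oriented, because the algebra is finite dimensional, so it gives a cycle algebra. If the other end of $\rho$ is on the right of $x_i$, then $\rho$ closes the segment $x_0,\dots,x_i$ to such a cycle. The same applies to $\sigma$ if its other end is on the left of $x_j$. We may thus assume that both ends of $\rho$ are on left sides and both ends of $\sigma$ are on right sides.

If $j<i$, then $\rho$, $\sigma$ and the disjoint segments $x_0,\dots,x_j$ and $x_i,\dots,x_n$ again form such a cycle. If $i\leq j$, keep $u$, $\rho$ and $\sigma$. This quiver consists of cycles on $x_0,\dots,x_i$ and on $x_j,\dots,x_n$, joined by the bar $x_i,\dots,x_j$. The only sides which still contain two ends are the left of $x_i$ and the right of $x_j$. They give the two relations of a generalized barbell.
\end{proof}

The modules in the next proof are the usual band modules. Written as matrices, they can be handled without graph maps.

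\begin{lemma}\label{bricks}
Cycle algebras and generalized barbell algebras are $\tau$-tilting infinite.
\end{lemma}

\begin{proof}
Over any field, $k[t,t^{-1}]$ has infinitely many simple modules, all of finite dimension. It therefore suffices to give a fully faithful functor $F$ from finite dimensional $k[t,t^{-1}]$-modules to $\Lambda$-modules.

For a cycle, let $F(V)$ have $V$ at each vertex, with one arrow acting by $t$ and the others by the identity. All components of a morphism $F(V)\to F(W)$ are equal and commute with $t$, as required.

For a generalized barbell, put $V^2$ at the vertices of the bar, including $x$ and $y$, and $V$ at all other vertices. Let
\[
\alpha=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\beta=\begin{pmatrix}0&1\end{pmatrix},\qquad
\gamma=\begin{pmatrix}0\\t\end{pmatrix},\qquad
\delta=\begin{pmatrix}1&0\end{pmatrix},
\]
and let the remaining arrows act by the identity. Going once around $C_L$ and $C_R$ gives, respectively,
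\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad
E'=\begin{pmatrix}0&0\\t&0\end{pmatrix}.
\]
If $C_L$ or $C_R$ is a loop, let that loop act by $E$ or $E'$ instead. In all cases both relations hold.

A morphism $F(V)\to F(W)$ is constant along identity arrows. Its component $g\colon V^2\to W^2$ on the bar determines it, since $(0\ 1)$ and $(1\ 0)$ are surjective, and $g$ commutes with $E$ and $E'$. The first condition gives $g=\left(\begin{smallmatrix}f&h\\0&f\end{smallmatrix}\right)$. The second gives $ht=0$ and $ft=tf$. Hence $h=0$ and the morphism is $F(f)$.
\end{proof}

\section{\texorpdfstring{$\tau$}{tau}-Tilting Finiteness of Special Biserial Algebras}

We now put the two preceding sections together.

\begin{proof}[Proof of Theorem \ref{main} for special biserial algebras]
By Lemma \ref{monomial}, $\Lambda$ is a string algebra. Its proper quotients have finitely many bricks, so (1) implies (2). Proposition \ref{gentle} shows that (2) implies (3), and Lemma \ref{bricks} shows that (4) implies (1).

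Assume (3). By Lemmas \ref{shape} and \ref{bricks} and minimality, $\Lambda$ is itself a cycle or generalized barbell algebra. Suppose that it has a serial bar, possibly of length zero. By symmetry, let $\bb$ be a path from $x$ to $y$. Then $\delta\bb\alpha$ is a nonzero path. Read the cycles as walks $C_L=\alpha\cdots\beta$ and $C_R=\gamma\cdots\delta$. The band $\bb^{-1}C_R^{-1}\bb\,C_L$ contains neither the letter $\delta$ nor the letter $\alpha^{-1}$, so it remains a band of the string algebra $\Lambda/\langle\delta\bb\alpha\rangle$. By Theorem \ref{band}, this contradicts minimality. So (4) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $kQ/I$ be minimal $\tau$-tilting infinite and satisfy (B1) and (B2). It is representation-infinite, and it is gentle by Proposition \ref{gentle}. By Lemmas \ref{shape} and \ref{bricks} and minimality, $(Q,I)$ is a cycle without relations or a generalized barbell.

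Conversely, let $(Q,I)$ have one of these forms. By Lemma \ref{bricks}, $kQ/I$ has a minimal $\tau$-tilting infinite quotient. Write it as $kQ'/I'$, where $Q'$ is a subquiver of $Q$ and $I'\supseteq I\cap kQ'$ is admissible. Conditions (B1) and (B2) persist, so $(Q',I')$ also has one of the two forms. If $Q$ is a cycle, then $Q'=Q$ and $I'=0$. Otherwise both cycles of $Q$ carry a relation, so $(Q',I')$ is a generalized barbell, which forces $Q'=Q$. Then $I'$ contains $I$ and is generated by two paths of length two, so $I'=I$.
\end{proof}

\section{Minimal Representation-infinite Biserial Algebras}\label{sec:biserial}

The following proposition completes the proof of Theorem \ref{main}. For distributive biserial algebras its conclusion is due to Skowro\'nski and Waschb\"usch \cite[Lemma 2]{SW}. Making paths vanish by multiplying arrows by units is a standard device; see \cite[Sections 2.3 and 3.3]{Bo1}. The observation here is that the last nonzero power of the radical does not affect products of arrows, so the non-distributive case needs no separate treatment.

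\begin{proposition}
Over an algebraically closed field, a minimal representation-infinite biserial algebra $\Lambda$ is special biserial.
\end{proposition}

\begin{proof}
Condition (B1) holds because each $Je_x$ and each $e_xJ$ is a sum of two uniserial modules. If $J^2=0$, then (B2) holds too. Otherwise, let $Z\subseteq J^2$ be the last nonzero power of $J$. Then $JZ=ZJ=0$, and $\Lambda/Z$ is representation-finite.

By Theorem \ref{JK}, of any two elements of $e_y(\Lambda/Z)e_x$, one is a left or right multiple of the other. In particular, $Q$ has no multiple arrows. Call the elements of $e_yJe_x\setminus J^2$ the \emph{representatives} of the arrow $x\to y$. Any choice of representatives gives a presentation of $\Lambda$. Modulo $Z$, two representatives of an arrow differ by a unit of $e_y\Lambda e_y$ on the left or a unit of $e_x\Lambda e_x$ on the right.

Call a path $\beta\alpha$ of length two, with middle vertex $x$, \emph{null} if some representatives of $\beta$ and $\alpha$ have product zero. Since $JZ=ZJ=0$, it then follows for \emph{all} representatives $b$ of $\beta$ and $a$ of $\alpha$ that
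\begin{equation}\label{unit}
bua=0\quad\text{for some unit $u$ of $e_x\Lambda e_x$.}
\end{equation}

We claim that if $\alpha$ ends at $x$ and $\beta\neq\gamma$ start at $x$, then $\beta\alpha$ or $\gamma\alpha$ is null. One of the two uniserial modules with sum $Je_{s(\alpha)}$ contains a representative $a$ of $\alpha$, so $\Lambda a$ is uniserial. Let $b$ and $c$ represent $\beta$ and $\gamma$. After exchanging $\beta$ and $\gamma$ if necessary, $ba=rca$ for some $r\in e_{e(\beta)}\Lambda e_{e(\gamma)}$. As $e(\beta)\neq e(\gamma)$, we have $r\in J$. So $b-rc$ represents $\beta$, and $(b-rc)a=0$. This proves the claim, and its dual holds by symmetry.

Now choose null paths at each vertex $x$. If four paths of length two have middle vertex $x$, they form a $2\times2$ array with a null entry in each row and each column. One of the two diagonals is then null, and we choose its two paths. If there are two such paths, we choose a null one. If there are fewer, we choose none. Condition (B2) will hold once all chosen paths vanish.

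Fix representatives of all arrows. For each chosen path $\beta\alpha$, take $u$ as in \eqref{unit} for these representatives, and replace $b$ by $bu$. No two chosen paths have the same last arrow, so each representative is changed at most once, and only on the right. Every chosen path now has the form $(bu)(au')$, which is zero.
\end{proof}

\end{document}
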